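\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\re}{\operatorname{Re}}

\title[Normalized ground states for a fourth-order equation]{Normalized ground states for a fourth-order Schr\"odinger equation: the exact range of masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study solutions $(\alpha,u)\in\R\times H^2(\R^N)$ of the mixed dispersion equation
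$$\gamma\Delta^2u-\Delta u+\alpha u=|u|^{p-2}u\quad\hbox{in }\R^N$$
with prescribed mass $\int_{\R^N}|u|^2\,dx=c$. Here $\gamma>0$, and the exponent is mass critical or super-critical, that is,
$$2+\frac8N\le p<\frac{2N}{(N-4)^+}.$$
Bonheure, Casteras, Gou and Jeanjean obtained ground states under an upper bound on $c$ and left open whether such a bound is needed when $N\ge3$ and $p>\frac{2N}{N-2}$. We determine the exact set of masses for which a ground state exists. If $N\le4$, no upper bound is needed. If $N\ge5$, the optimal bound is the mass of the positive solution with $\alpha=0$.
\end{abstract}

\maketitle

\section{Introduction}

The time-dependent equation
\begin{equation}\label{eq:time}
i\partial_t\Phi-\gamma\Delta^2\Phi+\Delta\Phi+|\Phi|^{p-2}\Phi=0,\qquad (x,t)\in\R^N\times\R,\quad\gamma>0,
\end{equation}
describes intense laser beams when a fourth-order correction to the dispersion is retained; see \cite{FIP,KS}. Its standing waves have the form $\Phi=e^{i\alpha t}u(x)$. The flow of \eqref{eq:time} conserves $\|\Phi\|_2^2$, so one may fix this quantity and treat the frequency $\alpha$ as an unknown. This leads to the problem
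\begin{equation}\label{eq:main}
\begin{cases}
\gamma\Delta^2u-\Delta u+\alpha u=|u|^{p-2}u\quad\hbox{in }\R^N,\\
\int_{\R^N}|u|^2\,dx=c.
\end{cases}
\end{equation}
Its solutions are the critical points of
$$J[u]=\frac\gamma2\|\Delta u\|_2^2+\frac12\|\nabla u\|_2^2-\frac1p\|u\|_p^p$$
on $S_c:=\{u\in H^2(\R^N):\|u\|_2^2=c\}$. We write $2^*:=\frac{2N}{(N-2)^+}$ and $4^*:=\frac{2N}{(N-4)^+}$, with the value $+\infty$ when the denominator vanishes.

For $p<2+\frac8N$ the functional is bounded below on $S_c$. Its minimizers were studied by Bonheure, Casteras, dos Santos and Nascimento \cite{BCSN}. For the opposite sign of the second-order term we refer to \cite{FJMM}. Throughout this paper we assume
\begin{equation}\label{eq:range}
N\ge1,\qquad 2+\frac8N\le p<4^*.
\end{equation}

The range \eqref{eq:range} was treated by Bonheure, Casteras, Gou and Jeanjean \cite{BCGJ}, whose work is the closest to ours. They minimize $J$ on the Pohozaev set of $S_c$, and they prove that the infimum $\Gamma(c)$ is attained for $c$ in an interval $(c_0,c_{p,N})$. The left endpoint is optimal. They can take $c_{p,N}=+\infty$ if $N=1,2$, if $N=3$ and $p<6$, and if $N=4$ and $p=4$. In all these cases $p\le2^*$, and the Pohozaev identity forces $\alpha>0$. They also relate the behavior of $\Gamma$ at large mass to the equation with $\alpha=0$, whose least energy solutions are square integrable only if $N\ge5$.

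For $p>2^*$ it is left open in \cite{BCGJ} whether ground states exist for large masses, and we know of no later answer. The obstruction is the possible vanishing of $\alpha$. For second-order problems in dimension $N\le4$ this is excluded by a Liouville theorem for nonnegative functions. Here that argument is not available. Neither $u\mapsto|u|$ nor Schwarz symmetrization acts on $H^2(\R^N)$, and radial solutions do change sign when $4\gamma\alpha>1$ \cite{BCSN}.

We answer the question for every $N$ and $p$ in \eqref{eq:range}. Our method comes from the work of Jeanjean, Zhang and Zhong \cite{JZZ} on coupled second-order systems. They replace spheres by balls, and they rule out degenerate minimizers with nearby competitors that do not have the prescribed mass. We apply this idea to a hypothetical minimizer with $\alpha=0$. It gives the sign information that symmetrization cannot provide.

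\begin{remark}
At a fixed frequency $\alpha>0$, least action solutions exist for all $2<p<4^*$ \cite{BN}. This does not decide our question. Their masses are not known to fill an interval, and a minimizer for $\Gamma(c)$ is not known to minimize the action.
\end{remark}

\section{Setting and statement of results}

The substitution $u(x)=\gamma^{-1/(p-2)}\tilde u(x/\sqrt\gamma)$ turns \eqref{eq:main} into the same problem with $\gamma=1$, frequency $\gamma\alpha$ and mass $\gamma^{\frac2{p-2}-\frac N2}c$. From now on $\gamma=1$. Functions may be real or complex valued; either choice is fixed once and for all. All spaces are regarded as real vector spaces, and $\langle u,v\rangle:=\re\int_{\R^N}u\bar v\,dx$. We set
$$A(u):=\|\Delta u\|_2^2,\quad B(u):=\|\nabla u\|_2^2,\quad R(u):=\|u\|_p^p,\quad \nu:=\frac{N(p-2)}2 .$$
Then \eqref{eq:range} reads $4\le\nu<2p$, and $\nu>p$ if and only if $p>2^*$.

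Every solution of \eqref{eq:main} belongs to the Pohozaev set (see \cite{BCGJ})
$$\PP:=\{u\in H^2(\R^N)\setminus\{0\}:P[u]=0\},\qquad P[u]:=2A(u)+B(u)-\frac\nu pR(u).$$

\begin{definition}
Let $\Gamma(c):=\inf_{\PP\cap S_c}J$. A ground state of mass $c$ is a function $u\in\PP\cap S_c$ with $J[u]=\Gamma(c)$.
\end{definition}

We shall see that ground states solve \eqref{eq:main}. They therefore have least energy among its solutions. The set $\PP\cap S_c$ is nonempty exactly when $c>c_0$, where
$$c_0:=0\ \hbox{ if }\nu>4,\qquad c_0:=\inf\{\|u\|_2^2:pA(u)<2R(u)\}\ \hbox{ if }\nu=4 .$$

To describe the upper threshold, suppose that $p>2^*$, so that $N\ge3$. Let
$$X:=\{u\in L^{2^*}(\R^N):\nabla u\in H^1(\R^N)\},\qquad\|u\|_X^2:=A(u)+B(u),$$
and consider the zero frequency equation
\begin{equation}\label{eq:zero}
\Delta^2u-\Delta u=|u|^{p-2}u,\qquad u\in X .
\end{equation}
We put
$$S_*:=\inf_{u\in X\setminus\{0\}}\frac{\|u\|_X^2}{\|u\|_p^2},\qquad m:=\Big(\frac12-\frac1p\Big)S_*^{\frac p{p-2}}.$$

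\begin{proposition}\label{prop:W}
Let $p>2^*$. Up to translations, \eqref{eq:zero} has exactly one positive solution $W$. It is radial and nonincreasing, and it satisfies $P[W]=0$ and $J[W]=m$. Moreover, $W\in L^2(\R^N)$ if and only if $N\ge5$.
\end{proposition}

For $N\ge5$, condition \eqref{eq:range} implies $p>2^*$. We can thus define
$$c^*:=+\infty\ \hbox{ if }N\le4,\qquad c^*:=\|W\|_2^2\ \hbox{ if }N\ge5 .$$
Our main result is the following.

\begin{theorem}\label{th:main}
Assume \eqref{eq:range} and let $c\in(0,\infty)$. A ground state of mass $c$ exists if and only if $c_0<c\le c^*$. More precisely:
\begin{itemize}
\item[(i)] For $c_0<c<c^*$ ground states exist, and each of them solves \eqref{eq:main} with some $\alpha>0$. The function $\Gamma$ is strictly decreasing on $(c_0,c^*)$.
\item[(ii)] Let $N\ge5$. Then $c_0<c^*<\infty$, and $\Gamma(c)=m$ for all $c\ge c^*$. The ground states of mass $c^*$ are the functions $\zeta W(\cdot-y)$ with $|\zeta|=1$ and $y\in\R^N$. For $c>c^*$ the infimum $\Gamma(c)$ is not attained.
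\end{itemize}
\end{theorem}

Part (ii) makes no claim about solutions with energy above $\Gamma(c)$. In the mass super-critical case we obtain at once:

\begin{corollary}
Let $2+\frac8N<p<4^*$. Ground states exist for every $c>0$ if and only if $N\le4$.
\end{corollary}

The proof also gives the shape of ground states near the upper threshold.

\begin{theorem}\label{th:shape}
Assume \eqref{eq:range} and $p>2^*$. Then $\Gamma(c)\to m$ as $c\uparrow c^*$. There is $c_1<c^*$ such that every ground state of mass $c\in(c_1,c^*)$ is positive, radial and nonincreasing, after a translation and multiplication by a constant of modulus one.
\end{theorem}

We now outline the proof of Theorem \ref{th:main}. As in \cite{JZZ}, and before that in \cite{BM,MS}, we pass from the sphere to the ball. Set
$$D_c:=\{u\in H^2(\R^N):\|u\|_2^2\le c\},\qquad\PP_c:=\PP\cap D_c,\qquad C_c:=\inf_{\PP_c}J .$$
The level $C_c$ is attained for every $c>c_0$. A minimizer $u$ has a multiplier $\alpha\ge0$, and it lies on $S_c$ if $\alpha>0$. So we have to understand the case $\alpha=0$.

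For this we follow the test used in \cite{JZZ} near semitrivial states. We project $u+s\phi$ onto $\PP$ by a dilation and expand the energy in $s$. If $\langle u,\phi\rangle\ne0$, then $u+s\phi\in D_c$ for small $s$ of one sign. When $\alpha=0$ the expansion starts with $s^2$, so that sign does not matter. Hence the mass constraint places no restriction on $\phi$, and $u$ has Morse index at most one for the \emph{free} functional $J$.

Morse indices have long been used to control multipliers, see \cite{Li87,CJS}. Here, competitors on $S_c$ alone would give the bound two, which does not exclude a change of sign. The bound one does, because $\Delta^2-\Delta$ has a positive Green function. Thus $u$ is a positive solution of \eqref{eq:zero}, up to a phase. This is impossible if $N\le4$, and it identifies $u$ with $W$ if $N\ge5$.

Section \ref{sec:prelim} collects facts about the Green function. Section \ref{sec:poh} describes the set $\PP$, and Section \ref{sec:min} solves the relaxed problem. Minimizers with $\alpha=0$ are analyzed in Section \ref{sec:zero}. Proposition \ref{prop:W} is proved in Section \ref{sec:W}. In Section \ref{sec:proof} we estimate $C_c$ and prove the two theorems.

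\section{Some preliminaries}\label{sec:prelim}

\begin{lemma}\label{lem:GN}
For $c>0$ and every sufficiently small $\varepsilon\ge0$ there is $C>0$ such that
$$R(u)\le C\,B(u)^{\varepsilon}A(u)^{\frac{\nu-2\varepsilon}4}\qquad\hbox{for all }u\in D_c .$$
\end{lemma}

\begin{proof}
The number $\sigma:=\nu/p=\frac N2-\frac Np$ lies in $(0,2)$. The Sobolev inequality gives
\begin{equation}\label{eq:sob}
\|u\|_p^2\le C\int_{\R^N}|\xi|^{2\sigma}|\hat u|^2\,d\xi .
\end{equation}
By H\"older's inequality the integral is at most $\|u\|_2^{2\theta_0}B(u)^{\theta_1}A(u)^{\theta_2}$, provided the numbers $\theta_i\ge0$ have sum one and $\theta_1+2\theta_2=\sigma$. Choose $\theta_1=2\varepsilon/p$.
\end{proof}

In the rest of this section $p>2^*$. Then $1<\sigma<2$, so \eqref{eq:sob} shows that $X\subset L^p$ and $S_*>0$. The space $C_c^\infty(\R^N)$ is dense in $X$. On radial functions the embedding $X\subset L^p$ is compact, by Rellich's theorem and the bound $|u(x)|\le C|x|^{1-N/2}\|\nabla u\|_2$.

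Let $\NN(x)=c_N|x|^{2-N}$ and $k$ be the Green functions of $-\Delta$ and $1-\Delta$. Then $0<k\le\NN$, and $k$ decays exponentially. The Green function of $\Delta^2-\Delta$ is
$$G:=\NN*k=\NN-k .$$
It is positive and radial. It is strictly decreasing, since $-\Delta G=k>0$. At infinity $G/\NN\to1$. Near the origin, $G$ is $O(|x|^{4-N})$ if $N\ge5$, $O(|\log|x||)$ if $N=4$, and bounded if $N=3$. Therefore
\begin{equation}\label{eq:Gint}
G\in L^\ell(\R^N)\quad\hbox{whenever}\quad \frac2N<1-\frac1\ell<\min\Big\{1,\frac4N\Big\}.
\end{equation}
This includes $\ell=p/2$, so convolution with $G$ maps $L^{p'}$ continuously into $L^p$.

For $h\in L^{p'}$, the function $G*h$ is the element of $X$ that represents $\langle h,\cdot\rangle$. This is clear for $h\in C_c^\infty$ and follows in general by density. It is the only solution of $\Delta^2y-\Delta y=h$ in $L^p$, because a tempered solution of the homogeneous equation is a polynomial. By duality,
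\begin{equation}\label{eq:dual}
\|G*h\|_X^2=\langle h,G*h\rangle\le S_*^{-1}\|h\|_{p'}^2,
\end{equation}
and the constant is optimal. In particular, \eqref{eq:zero} is equivalent to $u=G*(|u|^{p-2}u)$ with $u\in L^p$.

\begin{lemma}\label{lem:decay}
Let $u\ge0$ be a nontrivial solution of \eqref{eq:zero}. Put $f:=u^{p-1}$ and $v:=k*f$.
\begin{itemize}
\item[(i)] We have $f,v\in L^1\cap L^\infty$. The functions $u$ and $v$ are positive and of class $C^1$, they tend to zero at infinity, and
$$u=\NN*v,\qquad-\Delta u=v,\qquad-\Delta v+v=f.$$
\item[(ii)] We have $u\in L^2(\R^N)$ if and only if $N\ge5$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $\mathcal I:=\{\tau\in[0,1]:u\in L^{1/\tau}\}$ is an interval containing $1/p$. Let $\delta=1-1/\ell$ be as in \eqref{eq:Gint}. By Young's inequality,
$$\tau\in\mathcal I,\quad\delta\le(p-1)\tau\le1\quad\Longrightarrow\quad(p-1)\tau-\delta\in\mathcal I .$$

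Take $\delta$ slightly smaller than $1-2/p$. Then $\tau\mapsto(p-1)\tau-\delta$ moves each $\tau\ge1/p$ to the right by at least a fixed amount. After finitely many steps we obtain $\frac1{p-1}\in\mathcal I$, that is, $f\in L^1$. Hence $u\in L^\ell$ for every $\ell$ in \eqref{eq:Gint}.

Now take $\delta$ slightly larger than $1-2/p$. The same map moves each $\tau\le1/p$ to the left by at least a fixed amount. We obtain $\frac\delta{p-1}\in\mathcal I$, and then $0\in\mathcal I$.

Thus $u\in L^r$ for $\frac N{N-2}<r\le\infty$, and $f\in L^1\cap L^\infty$. The other assertions in (i) follow from the convolution formulas. If $N\ge5$, then $2>\frac N{N-2}$ and $u\in L^2$. Finally, $u=G*f$ and $G/\NN\to1$ give $u(x)\ge\eta|x|^{2-N}$ for some $\eta>0$ and all large $|x|$. So $u\notin L^2$ if $N\le4$.
\end{proof}

The next lemma is a simple case of the variation diminishing property \cite{Ka}.

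\begin{lemma}\label{lem:sign}
Let $b\ge0$, and let $z\in C^1(\R^N)$ be real and radial with $z\to0$ at infinity. Suppose that $g:=(b-\Delta)z$ is bounded and that, for some $\rho\in[0,\infty]$,
$$g\ge0\ \hbox{ for }|x|<\rho,\qquad g\le0\ \hbox{ for }|x|>\rho .$$
Then there are no radii $r_1<r_2$ with $z(r_1)<0<z(r_2)$.
\end{lemma}

\begin{proof}
Suppose such radii exist, and choose $r\in(r_1,r_2)$ with $z(r)=0$. If $\rho\ge r$, the maximum principle in $\{|x|<r\}$ gives $z(r_1)\ge0$. If $\rho<r$, the maximum principle in $\{|x|>r\}$ gives $z(r_2)\le0$. Both are contradictions.
\end{proof}

\section{The Pohozaev set and its properties}\label{sec:poh}

The dilation $(t\star u)(x):=t^{N/2}u(tx)$ preserves the mass, and
$$\Psi_u(t):=J[t\star u]=\frac12A(u)t^4+\frac12B(u)t^2-\frac1pR(u)t^\nu,\qquad t\Psi_u'(t)=P[t\star u].$$
Let $\OO:=H^2(\R^N)\setminus\{0\}$ if $\nu>4$, and $\OO:=\{u\in H^2(\R^N):pA(u)<2R(u)\}$ if $\nu=4$. This set is open, and it contains every $u\ne0$ with $P[u]\le0$.

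\begin{lemma}\label{lem:fiber}
For $u\in\OO$, the function $\Psi_u$ has a unique critical point $t_u>0$. It is the strict global maximum, and $\Psi_u''(t_u)<0$. The numbers $t_u$ and
$$F[u]:=\Psi_u(t_u)$$
are smooth functions of $(A(u),B(u),R(u))$. If $P[u]<0$, then $t_u<1$.
\end{lemma}

\begin{proof}
The function $t^{-3}\Psi_u'(t)=2A+Bt^{-2}-\frac\nu pRt^{\nu-4}$ has a negative derivative. It tends to $+\infty$ as $t\to0$, and it is negative for large $t$. The smoothness follows from the implicit function theorem.
\end{proof}

The set $\OO$ is open and is invariant under multiplication by numbers larger than one. So it meets $S_c$ if and only if $c>c_0$. By Lemma \ref{lem:fiber} the same holds for $\PP$, and
\begin{equation}\label{eq:CF}
C_c=\inf_{\OO\cap D_c}F,\qquad\Gamma(c)=\inf_{\OO\cap S_c}F .
\end{equation}

We shall also use the functional
$$I[u]:=J[u]-\frac1\nu P[u]=\Big(\frac12-\frac2\nu\Big)A(u)+\Big(\frac12-\frac1\nu\Big)B(u).$$
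For $u\ne0$, the map $t\mapsto I[t\star u]$ is positive and strictly increasing. Lemma \ref{lem:fiber} therefore gives
\begin{equation}\label{eq:I}
u\in D_c,\quad P[u]<0\quad\Longrightarrow\quad I[u]>I[t_u\star u]\ge C_c .
\end{equation}

\begin{lemma}\label{lem:bounds}
Let $c>c_0$. Then $\inf_{\PP_c}R>0$. Every subset of $\PP_c$ on which $J$ is bounded above is bounded in $H^2(\R^N)$.
\end{lemma}

\begin{proof}
On $\PP_c$ we have $2A+B=\frac\nu pR$ and $J=I$.

Let $\nu>4$. Lemma \ref{lem:GN} with $\varepsilon=0$ gives $A\le CA^{\nu/4}$. Hence $A$, and with it $R$, is bounded away from zero. Also, $I$ controls $A+B$.

Let $\nu=4$. Lemma \ref{lem:GN} with $\varepsilon>0$ gives $A\le CB^\varepsilon A^{1-\varepsilon/2}$, that is, $A\le CB^2$. Since $I=B/4$, the second assertion follows. With $\varepsilon=0$ we get $B\le CR\le CA\le CB^2$. Hence $B$ and $R$ are bounded away from zero.
\end{proof}

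We end this section with the expansion on which the argument rests. Since $p>2$, the second derivative
\begin{equation}\label{eq:J2}
J''[u](\phi,\phi)=A(\phi)+B(\phi)-\int_{\R^N}|u|^{p-2}|\phi|^2\,dx-(p-2)\int_{\R^N}|u|^{p-4}\big(\re\bar u\phi\big)^2\,dx
\end{equation}
exists. The last integrand is zero where $u=0$.

\begin{lemma}\label{lem:exp}
Let $u\in\PP$ and $\phi\in H^2(\R^N)$. As $s\to0$,
$$F[u+s\phi]=J[u]+sJ'[u]\phi+\frac{s^2}2\Big(J''[u](\phi,\phi)+\frac{(P'[u]\phi)^2}{|\Psi_u''(1)|}\Big)+o(s^2).$$
\end{lemma}

\begin{proof}
The function $\Theta(s,t):=J[t\star(u+s\phi)]$ is of class $C^2$, and $\partial_t\Theta(s,1)=P[u+s\phi]$. At $(0,1)$ we thus have
$$\partial_t\Theta=0,\qquad\partial_s\partial_t\Theta=P'[u]\phi,\qquad\partial_t^2\Theta=\Psi_u''(1)<0 .$$
Put $t(s):=t_{u+s\phi}$. Differentiating $\partial_t\Theta(s,t(s))=0$ gives $t'(0)=P'[u]\phi/|\Psi_u''(1)|$. Now insert $t=t(s)$ in the second-order Taylor expansion of $\Theta$ at $(0,1)$.
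\end{proof}

\section{Existence of a minimizer at the level $C_c$}\label{sec:min}

\begin{lemma}\label{lem:exist}
The level $C_c$ is attained for every $c>c_0$.
\end{lemma}

\begin{proof}
Let $\{u_n\}\subset\PP_c$ be a minimizing sequence. By Lemma \ref{lem:bounds} it is bounded in $H^2$, and $\inf_nR(u_n)>0$.

Suppose that $\sup_y\int_{|x-y|<1}|u_n|^2\,dx\to0$. Lions' lemma \cite[Lemma I.1]{Li84} then gives $u_n\to0$ in $L^r$ for $2<r<2^*$. The sequence is bounded in $L^r$ for all $2\le r<4^*$, so interpolation yields $R(u_n)\to0$, which is false. Hence, after translations and along a subsequence, $u_n\to u\ne0$ weakly in $H^2$ and almost everywhere. Clearly $u\in D_c$.

Put $z_n:=u_n-u$. By weak convergence and the Brezis--Lieb lemma \cite{BL}, each of the quantities $\|\cdot\|_2^2$, $A$, $B$, $R$ at $u_n$ equals its value at $u$ plus its value at $z_n$, up to $o(1)$. In particular $z_n\in D_c$ for large $n$.

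If $P[u]>0$, then $P[z_n]<0$ for large $n$. By \eqref{eq:I},
$$C_c=I[u]+\lim_{n\to\infty}I[z_n]\ge I[u]+C_c,$$
which contradicts $I[u]>0$. So $P[u]\le0$. Since $I[u]\le C_c$, \eqref{eq:I} excludes $P[u]<0$. Thus $u\in\PP_c$ and $J[u]=C_c$.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $u$ be a minimizer for $C_c$. There is $\alpha\ge0$ such that
$$\Delta^2u-\Delta u+\alpha u=|u|^{p-2}u,\qquad\hbox{and hence}\qquad\alpha\|u\|_2^2=R(u)-A(u)-B(u).$$
If $\alpha>0$, then $u\in S_c$.
\end{lemma}

\begin{proof}
If $\langle u,\phi\rangle<0$, then $u+s\phi\in\OO\cap D_c$ for small $s>0$. By \eqref{eq:CF} and Lemma \ref{lem:exp}, $J'[u]\phi\ge0$ for all such $\phi$. This means that $J'[u]=-\alpha\langle u,\cdot\rangle$ with $\alpha\ge0$. If $\|u\|_2^2<c$, then every $\phi$ is admissible, and $\alpha=0$.
\end{proof}

\section{Minimizers with zero multiplier}\label{sec:zero}

\begin{lemma}\label{lem:index}
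Let $u$ be a minimizer for $C_c$ with $\alpha=0$. Then $p>2^*$, and $u$ solves \eqref{eq:zero}. There is no two-dimensional subspace of $X$ on which $J''[u]$ is negative definite.
\end{lemma}

\begin{proof}
From $A+B=R$ and $2A+B=\frac\nu pR$ we get $A=(\frac\nu p-1)R$. Hence $\nu>p$, that is, $p>2^*$.

Let $\phi\in H^2$ with $\langle u,\phi\rangle\ne0$. For small $s$ with $s\langle u,\phi\rangle<0$ we have $u+s\phi\in\OO\cap D_c$. So $F[u+s\phi]\ge J[u]$ by \eqref{eq:CF}. Since $J'[u]=0$, Lemma \ref{lem:exp} gives
\begin{equation}\label{eq:second}
J''[u](\phi,\phi)+\frac{(P'[u]\phi)^2}{|\Psi_u''(1)|}\ge0 .
\end{equation}
These functions $\phi$ are dense in $H^2$, and hence in $X$. The left side of \eqref{eq:second} is continuous on $X$. Therefore \eqref{eq:second} holds for all $\phi\in X$. Every two-dimensional subspace contains some $\phi\ne0$ with $P'[u]\phi=0$, and for it $J''[u](\phi,\phi)\ge0$.
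\end{proof}

\begin{proposition}\label{prop:zero}
Let $u$ be a minimizer for $C_c$ with $\alpha=0$. Then $N\ge5$, and $u=\zeta u_0$, where $|\zeta|=1$ and $u_0$ is a positive solution of \eqref{eq:zero}.
\end{proposition}

\begin{proof}
Put $V:=|u|^{p-2}\in L^{p/(p-2)}$. The operator $\mathcal K\phi:=G*(V\phi)$ on $X$ satisfies $(\mathcal K\phi,\eta)_X=\langle V\phi,\eta\rangle$. So it is self-adjoint and nonnegative. It is compact, because $\phi_n\rightharpoonup0$ in $X$ implies $|\phi_n|^2\rightharpoonup0$ in $L^{p/2}$. Moreover $\mathcal Ku=u$.

Suppose that $\mathcal K\psi=\kappa\psi$ with $\kappa>1$ and $\psi\ne0$. Then $(\psi,u)_X=0$. For $\phi=a\psi+bu$ with $a,b\in\R$, formula \eqref{eq:J2} gives
$$J''[u](\phi,\phi)\le\|\phi\|_X^2-(\mathcal K\phi,\phi)_X=a^2(1-\kappa)\|\psi\|_X^2 .$$
Also $J''[u](u,u)=-(p-2)R(u)<0$. So $J''[u]$ is negative definite on the span of $\psi$ and $u$, contrary to Lemma \ref{lem:index}. We conclude that
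$$\int_{\R^N}V|\phi|^2\,dx\le\|\phi\|_X^2\qquad\hbox{for all }\phi\in X .$$

Now let $f:=Vu$ and $u_0:=G*|f|>0$. By the Cauchy--Schwarz inequality,
$$\|u_0\|_X^2=\int_{\R^N}V|u|u_0\,dx\le\|u\|_X\|u_0\|_X .$$
Thus $\|u_0\|_X\le\|u\|_X$. In view of \eqref{eq:dual}, this says that
$$\iint G(x-y)\,|f(x)||f(y)|\,dx\,dy\le\iint G(x-y)\re\big(f(x)\overline{f(y)}\big)\,dx\,dy .$$
Since $G>0$, it follows that $f=\zeta|f|$ for a constant $\zeta$ with $|\zeta|=1$. Hence $u=\zeta u_0$, and $u_0$ solves \eqref{eq:zero}. Finally $u_0\in L^2$, so $N\ge5$ by Lemma \ref{lem:decay}.
\end{proof}

Together with Section \ref{sec:min}, this already gives ground states for all $c>c_0$ when $N\le4$.

\section{Symmetry and uniqueness at zero frequency}\label{sec:W}

In this section $p>2^*$ and all functions are real. We begin with the method of moving planes, in the integral form due to Chen, Li and Ou \cite{CLO}.

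\begin{lemma}\label{lem:planes}
Let $\mathcal G\in L^{p/2}(\R^N)$ be positive, radial and strictly decreasing. If $0<u\in L^p(\R^N)$ and $u=\mathcal G*u^{p-1}$, then $u$ is radial and nonincreasing about some point.
\end{lemma}

\begin{proof}
Let $x^\lambda$ be the reflection of $x$ in $\{x_1=\lambda\}$. Put $u_\lambda(x):=u(x^\lambda)$, $\Sigma_\lambda:=\{x_1>\lambda\}$ and $\Sigma_\lambda^+:=\Sigma_\lambda\cap\{u>u_\lambda\}$. For $x\in\Sigma_\lambda$,
\begin{equation}\label{eq:refl}
(u-u_\lambda)(x)=\int_{\Sigma_\lambda}\big[\mathcal G(x-y)-\mathcal G(x^\lambda-y)\big]\big(u^{p-1}-u_\lambda^{p-1}\big)(y)\,dy .
\end{equation}
The bracket is positive and at most $\mathcal G(x-y)$. The inequalities of Young and H\"older give
$$\|u-u_\lambda\|_{L^p(\Sigma_\lambda^+)}\le(p-1)\|\mathcal G\|_{p/2}\,\|u\|_{L^p(\Sigma_\lambda^+)}^{p-2}\,\|u-u_\lambda\|_{L^p(\Sigma_\lambda^+)} .$$
So $\Sigma_\lambda^+$ is a null set as soon as $\|u\|_{L^p(\Sigma_\lambda^+)}$ is small. This is the case for large $\lambda$.

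Let $\lambda_0$ be the infimum of the numbers $\lambda$ such that $\Sigma^+_{\lambda'}$ is null for all $\lambda'\ge\lambda$. It is finite, for otherwise $u$ would be monotone in $x_1$ and could not lie in $L^p$. We have $u\le u_{\lambda_0}$ in $\Sigma_{\lambda_0}$. If $u\not\equiv u_{\lambda_0}$, this inequality is strict by \eqref{eq:refl}. Since $u_\lambda\to u_{\lambda_0}$ in $L^p$, we then get $\|u\|_{L^p(\Sigma_\lambda^+)}\to0$ as $\lambda\uparrow\lambda_0$. This contradicts the definition of $\lambda_0$.

Thus $u$ is symmetric about $\{x_1=\lambda_0\}$ and nonincreasing away from it. The same holds in every direction. The coordinate directions give a point about which $u$ is even. Every other plane of symmetry contains this point, since otherwise $u$ would be invariant under a nontrivial translation.
\end{proof}

The next lemma is a spectral gap for the linearized equation. Testing a second eigenfunction against $x\cdot\nabla u$ is an idea that we take from Frank, Lenzmann and Silvestre \cite{FL,FLS}. Here no bound on the Morse index is assumed.

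\begin{lemma}\label{lem:gap}
Let $u$ be a positive, radial, nonincreasing solution of \eqref{eq:zero}, and let $f:=u^{p-1}$. On $\mathcal H:=L^2_{rad}(\R^N,u^p\,dx)$ define
$$K\phi:=u^{-1}\,G*(f\phi).$$
Then $K$ is compact, self-adjoint and positive, and $K1=1$. Its largest eigenvalue $\kappa$ on the orthogonal complement of the constants satisfies $(p-1)\kappa<1$.
\end{lemma}

\begin{proof}
By H\"older's inequality, $\phi\mapsto f\phi$ is bounded from $\mathcal H$ to $L^{p'}$, and $\psi\mapsto\psi/u$ is bounded from $L^p_{rad}$ to $\mathcal H$. The first assertions now follow from \eqref{eq:dual} and the compact embedding of radial functions. Let $v$ be as in Lemma \ref{lem:decay}.

\smallskip
{\bf Step 1: a monotone eigenfunction.} We have $K=K_1K_2$, where
$$K_2\phi:=v^{-1}\,k*(f\phi),\qquad K_1\phi:=u^{-1}\,\NN*(v\phi).$$
Both operators preserve positivity and fix the constants, so they preserve boundedness. Let $\phi$ be bounded, radial and nonincreasing, and let $t\in\R$. Lemma \ref{lem:sign} applies to $z=k*(f(\phi-t))=v(K_2\phi-t)$. As $t$ is arbitrary, $K_2\phi$ is nonincreasing. In the same way, $K_1\phi$ is nonincreasing.

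Indicator functions of centered balls span a dense subspace of $\mathcal H$. So one of them has a nonzero projection $\phi$ on the eigenspace of $\kappa$ in $\{1\}^\perp$. Let $\phi_0$ be this indicator function minus its mean. Then $\phi_n:=\kappa^{-n}K^n\phi_0\to\phi$ in $\mathcal H$, and $k*(f\phi_n)\to k*(f\phi)$ in $L^{p'}$. Hence both
$$\phi\qquad\hbox{and}\qquad\tilde\phi:=v^{-1}\,k*(f\phi)$$
are nonincreasing. We have $\int u^p\phi\,dx=0$, so $\phi$ is not constant. Convolution with $k$ is injective, so $\tilde\phi$ is not constant either.

\smallskip
{\bf Step 2: $\int v\,G*(f\phi)\,dx<0$.} For $t>0$, Lemma \ref{lem:decay} gives
$$(1+t-\Delta)(v-tu)=u\big(u^{p-2}-t(1+t)\big).$$
By Lemma \ref{lem:sign}, the quotient $v/u$ is nonincreasing. The same identity shows that it is not constant. So $\omega:=u/(u+v)$ is bounded, nondecreasing and not constant.

Consider the finite measure $d\mu:=v(u+v)\,dx$. Since $u+v=\NN*f$, we have $k*(u+v)=u$. Therefore
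$$\int\tilde\phi\,d\mu=\int(u+v)\,k*(f\phi)\,dx=\int u^p\phi\,dx=0 .$$
These integrals converge absolutely, because $u,v\in L^p$ and $f\phi\in L^{p'}$. Using $\NN*v=u$, we obtain
\begin{align*}
\int v\,G*(f\phi)\,dx&=\int u\,k*(f\phi)\,dx=\int\omega\tilde\phi\,d\mu\\
&=\frac1{2\mu(\R^N)}\iint\big(\omega(x)-\omega(y)\big)\big(\tilde\phi(x)-\tilde\phi(y)\big)\,d\mu(x)\,d\mu(y).
\end{align*}
The last integrand is nonpositive. It is negative when $|x|$ is small and $|y|$ is large. This proves the claim.

\smallskip
{\bf Step 3: $\int f\phi\,w\,dx>0$ for $w:=x\cdot\nabla u$.} Since $-\Delta u=v\in L^1\cap L^\infty$ and $u$ is radial, we have $|w(x)|\le C\min\{|x|^2,|x|^{2-N}\}$. So $w\in L^p$. The function
$$j:=\operatorname{div}(xu^p)=pfw+Nu^p$$
is integrable, and so is $j\phi$. Its integral over $\{|x|<\rho\}$ equals $|\mathbb S^{N-1}|\rho^Nu(\rho)^p>0$. Since $u\in L^p$, its integral over $\R^N$ is zero. By the layer cake formula,
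$$p\int f\phi\,w\,dx=\int j\phi\,dx=\int_{-\infty}^{\infty}\Big(\int_{\{\phi>t\}}j\,dx\Big)dt .$$
Up to a null set, each set $\{\phi>t\}$ is empty, all of $\R^N$, or a centered ball. The last case occurs for an interval of values of $t$. So the integral is positive.

\smallskip
{\bf Step 4: conclusion.} Apply $x\cdot\nabla$ to \eqref{eq:zero}, and use $\Delta^2u=f-v$. In the sense of distributions,
$$\Delta^2w-\Delta w=x\cdot\nabla f+4\Delta^2u-2\Delta u=(p-1)u^{p-2}w+4f-2v .$$
The right side is in $L^{p'}$ and $w\in L^p$. So $w$ is the convolution of the right side with $G$. Multiply by $f\phi$ and integrate, using $G*(f\phi)=\kappa u\phi$ and $\int u^p\phi\,dx=0$. This gives
$$\big(1-(p-1)\kappa\big)\int f\phi\,w\,dx=-2\int v\,G*(f\phi)\,dx .$$
By Steps 2 and 3, $(p-1)\kappa<1$.
\end{proof}

To deduce uniqueness we use the nonlinear power iteration, see \cite{Bo}.

\begin{proof}[Proof of Proposition \ref{prop:W}]
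Let $\CC$ be the set of nonnegative, radial, nonincreasing functions $y$ with $\|y\|_p=1$. It is closed and path connected in $L^p$. For $y\in L^p_{rad}\setminus\{0\}$ put $h_y:=|y|^{p-2}y$ and
$$Ty:=\frac{G*h_y}{\|G*h_y\|_p},\qquad\Lambda(y):=\langle h_y,G*h_y\rangle>0 .$$
The map $T$ is of class $C^1$. It maps $\CC$ into itself, because convolution preserves the class of nonnegative, radial, nonincreasing functions. The formula $u=\Lambda(y)^{-1/(p-2)}y$ is a bijection between the fixed points of $T$ in $\CC$ and the positive, radial, noninc. solutions of \eqref{eq:zero} centered at the origin. By Lemma \ref{lem:planes}, uniqueness amounts to showing that $T$ has exactly one fixed point in $\CC$.

\smallskip
\emph{Every fixed point attracts a neighborhood.} Let $y\in\CC$ be a fixed point, and let $u$ be the corresponding solution. Then
$$T'(y)\eta=(p-1)\,\Pi\big[G*(u^{p-2}\eta)\big],\qquad\Pi\eta:=\eta-y\int y^{p-1}\eta\,dx .$$
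This operator is compact on $L^p_{rad}$. Let $\eta$ be a possibly complex eigenvector with a nonzero eigenvalue. It lies in the range of $\Pi$, so
$$\int u^{p-1}\,G*(u^{p-2}\eta)\,dx=\int u^{p-1}\eta\,dx=0 .$$
Hence $\Pi$ may be dropped from the eigenvalue equation, and $\eta/u$ is an eigenfunction of $(p-1)K$ orthogonal to the constants. By Lemma \ref{lem:gap}, the spectral radius of $T'(y)$ is less than one. So, in an equivalent norm, $T$ is a contraction near $y$.

\smallskip
\emph{Every orbit converges.} Let $y\in\CC$. Since $\|h_y\|_{p'}=1$, we have
$$\langle h_{Ty},G*h_y\rangle=\|G*h_y\|_p\ge\Lambda(y).$$
Consequently,
$$\Lambda(Ty)-\Lambda(y)\ge\big\langle h_{Ty}-h_y,\,G*(h_{Ty}-h_y)\big\rangle .$$
The right side is positive unless $Ty=y$. Along the orbit $y_n:=T^ny$, the functions $G*h_{y_n}$ are radial and bounded in $X$, and their $L^p$ norms are at least $\Lambda(y)$. So the orbit is relatively compact in $\CC$. The sequence $\Lambda(y_n)$ is nondecreasing and bounded. Hence any limit point $\bar y$ satisfies $\Lambda(T\bar y)=\Lambda(\bar y)$ and is a fixed point. By the previous paragraph, $y_n\to\bar y$.

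\smallskip
The basins of attraction of the fixed points are thus disjoint, relatively open sets that cover $\CC$. Since $\CC$ is connected, there is exactly one fixed point $y_*$. Let $W$ be the corresponding solution.

All orbits converge to $y_*$, so $\Lambda\le\Lambda(y_*)$ on $\CC$. By the Riesz rearrangement inequality \cite[Theorem 3.7]{LL}, $\Lambda(y_*)$ is the optimal constant in \eqref{eq:dual}. So $\Lambda(y_*)=S_*^{-1}$ and
$$\|W\|_X^2=R(W)=S_*^{p/(p-2)}.$$
Therefore $J[W]=m$, and $W$ attains $S_*$. In particular, the function
$$t\mapsto\big(A(W)t^4+B(W)t^2\big)\,t^{-2\nu/p}$$
is minimal at $t=1$. Its derivative vanishes there, and together with $A(W)+B(W)=R(W)$ this gives $P[W]=0$. The last assertion of the proposition is Lemma \ref{lem:decay}(ii).
\end{proof}

\section{Estimation of $C_c$ and proofs of Theorems \ref{th:main} and \ref{th:shape}}\label{sec:proof}

We state the lower bound in terms of three numbers, so that it also applies to limits.

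\begin{lemma}\label{lem:lower}
Let $p>2^*$. Let $A,B\ge0$ and $R>0$ satisfy
$$2A+B=\frac\nu pR,\qquad At^4+Bt^2\ge S_*(Rt^\nu)^{2/p}\quad\hbox{for all }t>0 .$$
Then $\frac12A+\frac12B-\frac1pR\ge m$. Equality implies $A+B=R=S_*^{p/(p-2)}$. In particular, $C_c\ge m$ for all $c>c_0$.
\end{lemma}

\begin{proof}
Since $2<2\nu/p<4$, the second hypothesis forces $A,B>0$. As in Lemma \ref{lem:fiber}, the function $\Psi(t):=\frac12At^4+\frac12Bt^2-\frac1pRt^\nu$ has its strict global maximum at $t=1$.

The expression $At^4+Bt^2-Rt^\nu$ is positive for small $t$ and negative for large $t$. For $\nu=4$ this uses $A<\frac2pR<R$. At a zero $t_0>0$ we have $Rt_0^\nu\ge S_*^{p/(p-2)}$. Hence
$$\Psi(1)\ge\Psi(t_0)=\Big(\frac12-\frac1p\Big)Rt_0^\nu\ge m .$$
Equality requires $t_0=1$ and $R=S_*^{p/(p-2)}$. Finally, the hypotheses hold for $(A(u),B(u),R(u))$ whenever $u\in\PP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
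For $c\le c_0$ the set $\PP\cap S_c$ is empty. It remains to prove (i) and (ii).

\smallskip
(i) Let $c_0<c<c^*$, and let $u$ be any minimizer for $C_c$. One exists by Lemma \ref{lem:exist}. Suppose that its multiplier is zero. By Propositions \ref{prop:zero} and \ref{prop:W}, we then have $N\ge5$ and $u=\zeta W(\cdot-y)$. This gives $\|u\|_2^2=c^*>c$, a contradiction.

So $\alpha>0$, and $u\in S_c$ by Lemma \ref{lem:mult}. Consequently $\Gamma(c)=C_c$, and the ground states of mass $c$ are exactly the minimizers for $C_c$.

If $c_0<c'<c$, then $C_c\le C_{c'}$. In case of equality, a minimizer for $C_{c'}$ would be a minimizer for $C_c$ outside $S_c$. We have just excluded this. Hence $\Gamma(c)<\Gamma(c')$.

\smallskip
(ii) Let $N\ge5$. By Proposition \ref{prop:W}, $W\in\PP\cap S_{c^*}$, so $c_0<c^*<\infty$. Let $c\ge c^*$. Then $W\in\PP_c$, and Lemma \ref{lem:lower} gives $C_c=m$. By the equality case of that lemma, every minimizer $u$ for $C_c$ satisfies $A(u)+B(u)=R(u)$. So $\alpha=0$ by Lemma \ref{lem:mult}. Propositions \ref{prop:zero} and \ref{prop:W} show that the minimizers for $C_c$ are exactly the functions $\zeta W(\cdot-y)$.

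We check that $\Gamma(c)=m$. Fix $h\in C_c^\infty(\R^N)$ with $\|h\|_2=1$, and put $h_n:=\frac1n\star h$. Then $h_n\to0$ strongly in $X$ and weakly in $L^2$. So there are numbers $\tau_n\to\sqrt{c-c^*}$ with $W+\tau_nh_n\in S_c$. By \eqref{eq:CF} and Lemma \ref{lem:fiber},
$$m=C_c\le\Gamma(c)\le\lim_{n\to\infty}F[W+\tau_nh_n]=J[W]=m .$$
A ground state of mass $c$ is therefore a minimizer for $C_c$, and so it has mass $c^*$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:shape}]
There are functions $\phi_n\in H^2$ with $\|\phi_n\|_2^2<c^*$ and $\phi_n\to W$ in $X$. For $N=3,4$ this follows by density, and for $N\ge5$ we take $\phi_n=(1-\frac1n)W$. For large $n$ they lie in $\OO$, and $F[\phi_n]\to m$. By \eqref{eq:CF} and Lemma \ref{lem:lower}, $\Gamma(c)=C_c\to m$ as $c\uparrow c^*$.

Let $u_n$ be ground states with masses $c_n\uparrow c^*$ and multipliers $\alpha_n>0$. It suffices to show that $u_n$ has the stated shape for large $n$.

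The triples $(A(u_n),B(u_n),R(u_n))$ are bounded. If $\nu>4$, this follows from $I[u_n]=\Gamma(c_n)$. If $\nu=4$, then $N\ge5$, and we apply Lemma \ref{lem:bounds} with $c=c^*$. Every limit triple has energy $m>0$, so its third entry is positive. It therefore falls under the equality case of Lemma \ref{lem:lower}. By Lemma \ref{lem:mult},
$$\alpha_nc_n\to0,\qquad R(u_n)\to S_*^{p/(p-2)} .$$
Fix $n$ so large that $u:=u_n$ and $\alpha:=\alpha_n$ satisfy
\begin{equation}\label{eq:small}
0<\alpha\le\frac14,\qquad R(u)<2S_*^{p/(p-2)} .
\end{equation}

Then $\Delta^2-\Delta+\alpha=(a-\Delta)(b-\Delta)$ with $a,b>0$. Its Green function $G_\alpha$ is the convolution of two Bessel kernels. So it is positive, radial and strictly decreasing. It lies in $L^{p/2}$, being dominated by a rescaled copy of $G$. Comparing Fourier symbols, we see that $G_\alpha$ also satisfies the inequality in \eqref{eq:dual}.

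For $\theta\in\R$ put $y_\theta:=\re(e^{i\theta}u)$. With $V:=|u|^{p-2}$ we have $y_\theta=G_\alpha*(Vy_\theta)$. Since $G_\alpha>0$,
\begin{align*}
\int V(y_\theta^+)^2\,dx&\le\big\langle Vy_\theta^+,G_\alpha*(Vy_\theta^+)\big\rangle\le S_*^{-1}\|Vy_\theta^+\|_{p'}^2\\
&\le S_*^{-1}\|u\|_{L^p(\{y_\theta>0\})}^{p-2}\int V(y_\theta^+)^2\,dx .
\end{align*}
Hence $\int_{\{y_\theta>0\}}|u|^p\,dx\ge S_*^{p/(p-2)}$ unless $y_\theta^+=0$. The same is true for $-y_\theta$. By \eqref{eq:small}, no $y_\theta$ changes sign.

The closed sets $\{\theta:y_\theta\ge0\}$ and $\{\theta:y_\theta\le0\}$ thus cover $\R$. They are nonempty, since $y_{\theta+\pi}=-y_\theta$. So they intersect, and $y_\theta=0$ for some $\theta$. Then $u$ is a constant multiple of $y_{\theta+\pi/2}$, which has one sign. Therefore $u=\zeta u_0$ with $|\zeta|=1$ and $u_0=G_\alpha*u_0^{p-1}>0$. Lemma \ref{lem:planes} completes the proof.
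\end{proof}

\end{document}
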